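\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Four points suffice: a short proof that planar Gilbert--Steiner branching is triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cherkashin and Petrov proved that at most three edges meet at a branching point of a minimal Gilbert--Steiner flow in the plane. We give a short proof of this theorem, for their whole class of cost functions, by reducing it to one linear dependence between four vectors.
\end{abstract}

\section{Introduction}

In the transport model of Gilbert~\cite{gilbert}, moving goods together is cheaper than moving them separately, so optimal networks branch. The book~\cite{bcm} gives a general account. We use the setting of~\cite{cp}.

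\begin{definition}
Let $\mu^+$ and $\mu^-$ be finitely supported measures of the same finite mass on $\mathbb{R}^d$. A \emph{$(\mu^+,\mu^-)$-flow} is a finite simple graph $(V,E)$ with $V\subset\mathbb{R}^d$, whose edges carry non-zero real masses $m(x,y)=-m(y,x)$ satisfying
\[
\sum_{\{x,y\}\in E} m(x,y)(\delta_y-\delta_x)=\mu^+-\mu^-.
\]
A vertex outside the supports of $\mu^+$ and $\mu^-$ is a \emph{branching point}.
\end{definition}

Given a cost function $C\colon[0,\infty)\to[0,\infty)$, we extend it to $\mathbb{R}$ by $C(-t)=C(t)$. The \emph{Gilbert functional} of a flow is
\[
\sum_{\{x,y\}\in E} C(m(x,y))\,|x-y|.
\]
A flow is \emph{minimal} if no flow with the same $\mu^\pm$ has a smaller value of this functional. The \emph{Gilbert--Steiner problem} asks for minimal flows when $C(t)=|t|^p$ with $0<p<1$.

Volz, Brazil, Ras, Swanepoel and Thomas~\cite{volz} characterized branching points of flows with a single sink. For affine costs in the plane they excluded degrees above 3, by applying the triangle inequality to two crossing diagonals of a polygon of weighted edge directions. For the cost $|t|^p$, Lippmann, Fita Sanmart\'in and Hamprecht~\cite{lippmann} reduced the planar question to degree 4 by moving terminals, and treated that degree partly numerically. The question was settled in~\cite{cp}.

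\begin{theorem}[Cherkashin--Petrov~\cite{cp}]\label{th:main}
For $C(t)=|t|^p$ with $0<p<1$, every branching point of a minimal flow in the plane has degree at most 3.
\end{theorem}

The proof in~\cite{cp} bounds the angles between neighbouring edges from below using the weighted Fermat--Torricelli problem. It identifies these bounds with the exterior angles of a closed polygon in a Hilbert space, proves Fenchel's inequality for such polygons, and analyses the case of equality.

Our aim is a proof that needs none of these steps. It uses no angles and no cyclic order of the edges, and degenerate configurations require no separate treatment. A rescaling reduces any number of edges to four (Lemma~\ref{l:merge}), and a linear dependence between the four resulting vectors gives a contradiction (Section~\ref{s:main}). This proves the general theorem of~\cite{cp}, stated below as Theorem~\ref{th:general}, which contains Theorem~\ref{th:main}.

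Two ingredients are known, and we include their short proofs. Lemma~\ref{l:negative} is a strict form of Schoenberg's inequality~\cite{schoenberg}. The idea of bringing his integral representation to this problem, and of getting strictness from analyticity, belongs to~\cite{cp}. Lemma~\ref{l:split} is the splitting argument of~\cite[Theorem~1]{volz}, with masses of either sign.

\section{Preliminaries}

We begin with the class of cost functions introduced in~\cite{cp}.

\begin{definition}
A cost function $C$ is \emph{admissible} if
\[
C(t)^2=\int\sin^2(tx)\,d\lambda(x)
\]
for a Borel measure $\lambda$ on $\mathbb{R}$ that has uncountable support and satisfies $\int\min(x^2,1)\,d\lambda(x)<\infty$.
\end{definition}

\begin{example}\label{ex:power}
For $0<p<1$, the substitution $y=|t|x$ gives $\int_0^\infty \sin^2(tx)\,x^{-1-2p}\,dx=K|t|^{2p}$ with a constant $0<K<\infty$. So $|t|^p$ is admissible, with $d\lambda=K^{-1}x^{-1-2p}\,dx$ on $(0,\infty)$.
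\end{example}

From now on $C$ is admissible; in particular $C(0)=0$. For points $z_1,\dots,z_n$ of the plane and real numbers $t_1,\dots,t_n$ with zero sum, expanding the squares gives
\begin{equation}\label{eq:identity}
\sum_{j<l}t_jt_l\,|z_j-z_l|^2=-\Bigl|\sum_j t_jz_j\Bigr|^2.
\end{equation}

\begin{lemma}\label{l:negative}
Let $s_1,\dots,s_n$ and $t_1,\dots,t_n$ be real numbers with $\sum t_j=0$ and $\sum t_j\delta_{s_j}\neq0$. Then
\[
\sum_{j<l}t_jt_l\,C(s_j-s_l)^2<0.
\]
In particular (take $n=2$), $C(s)>0$ for $s\ne0$.
\end{lemma}

\begin{proof}
Put $F(x)=\sum t_je^{2is_jx}$. Applying~\eqref{eq:identity} to $z_j=e^{2is_jx}$ and integrating, we get
\[
4\sum_{j<l}t_jt_l\,C(s_j-s_l)^2=-\int|F|^2\,d\lambda .
\]
Distinct exponentials are linearly independent, so $F$ is a non-zero entire function and has at most countably many zeros. Hence $F$ is non-zero at some point of the support of $\lambda$, and the integral is positive.
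\end{proof}

For numbers $m_1,\dots,m_k$, vectors $v_1,\dots,v_k$ and a set $I\subset\{1,\dots,k\}$, write $m_I=\sum_{j\in I}m_j$ and $v_I=\sum_{j\in I}v_j$.

\begin{definition}
Let $k\geq4$. A \emph{$k$-star} in $\mathbb{R}^d$ consists of non-zero real numbers $m_1,\dots,m_k$ with zero sum and vectors $v_1,\dots,v_k\in\mathbb{R}^d$ with zero sum, such that
\begin{align}
|v_j|&\geq C(m_j)\quad\text{for every } j,\label{eq:lower}\\
|v_I|&\leq C(m_I)\quad\text{whenever } 2\leq\#I\leq k-2.\label{eq:upper}
\end{align}
\end{definition}

A branching point gives equality in~\eqref{eq:lower}. We allow an inequality so that stars can be enlarged.

\begin{lemma}\label{l:split}
If a minimal flow in $\mathbb{R}^d$ has a branching point of degree $k\geq4$, then $\mathbb{R}^d$ contains a $k$-star.
\end{lemma}

\begin{proof}
Let $O$ be this point and let $V_1,\dots,V_k$ be its neighbours. Put $m_j=m(O,V_j)$, so that $\sum m_j=0$. Let $v_j$ be the vector of length $C(m_j)$ directed from $O$ to $V_j$.

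Fix a non-empty set $I$ and a unit vector $u$. For small $\varepsilon>0$, add the new vertex $X=O+\varepsilon u$. Replace each edge $OV_j$, $j\in I$, by an edge $XV_j$ with the same mass, and add an edge $OX$ with $m(O,X)=m_I$ unless $m_I=0$. The result is a $(\mu^+,\mu^-)$-flow, and the Gilbert functional changes by
\[
\varepsilon C(m_I)+\sum_{j\in I}C(m_j)\bigl(|V_j-X|-|V_j-O|\bigr)=\varepsilon\bigl(C(m_I)-\langle v_I,u\rangle\bigr)+o(\varepsilon).
\]
This change is non-negative for every $u$, so $|v_I|\leq C(m_I)$. Taking $I=\{1,\dots,k\}$ gives $\sum v_j=0$.
\end{proof}

\begin{lemma}\label{l:merge}
If $\mathbb{R}^d$ contains a $k$-star for some $k\geq4$, then it contains a $4$-star.
\end{lemma}

\begin{proof}
Take a star with the least $k$ and suppose that $k\geq5$. The sums $v_1+v_2$, $v_1+v_3$, $v_2+v_3$ cannot all vanish, since $v_1\neq0$. So there is a largest factor $r\geq1$ by which all the vectors can be multiplied without violating~\eqref{eq:upper}. After this multiplication we still have a star, and
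\[
|v_J|=C(m_J)>0\quad\text{for some $J$ with } 2\leq\#J\leq k-2.
\]
The complement of $J$ has the same property. As $k\geq5$, we may therefore assume that $\#J\leq k-3$.

Replace the pairs $(m_j,v_j)$, $j\in J$, by the single pair $(m_J,v_J)$. This pair has non-zero mass and satisfies~\eqref{eq:lower}. Every inequality~\eqref{eq:upper} required of the new family is one of the old inequalities. So we have a star with at least $4$ and fewer than $k$ members, a contradiction.
\end{proof}

\section{Main result}\label{s:main}

\begin{theorem}\label{th:general}
Let $C$ be admissible. A flow in $\mathbb{R}^2$ with a branching point of degree at least 4 is not minimal.
\end{theorem}

\begin{proof}
Otherwise Lemmas~\ref{l:split} and~\ref{l:merge} give a $4$-star in the plane. The vectors $v_1,v_2,v_3$ are linearly dependent, so $\sum_{j=1}^4 c_jv_j=0$ for some real $c_j$ that are not all equal. Renumber the members of the star so that $c_1$ and $c_3$ are the two largest coefficients. With indices modulo 4, put
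\[
t_j=c_j-c_{j+1},\qquad P_j=v_1+\dots+v_j,\qquad s_j=m_1+\dots+m_j .
\]
The $t_j$ are not all zero, and
\[
t_1,t_3\geq0\geq t_2,t_4,\qquad \sum t_j=0,\qquad \sum t_jP_j=\sum c_j(P_j-P_{j-1})=0.
\]
Neighbouring numbers $s_{j-1}$ and $s_j$ differ by $m_j\ne0$. Thus terms of opposite signs in $\sum t_j\delta_{s_j}$ sit at different points, and this measure is non-zero.

For a side $P_jP_l$ of the quadrilateral $P_1P_2P_3P_4$ we have $t_jt_l\leq0$, and $|P_j-P_l|\geq C(s_j-s_l)$ by~\eqref{eq:lower}. For a diagonal we have $t_jt_l\geq0$, and $|P_j-P_l|\leq C(s_j-s_l)$ by~\eqref{eq:upper}. Hence identity~\eqref{eq:identity} and Lemma~\ref{l:negative} give
\[
0=\sum_{j<l}t_jt_l\,|P_j-P_l|^2\leq\sum_{j<l}t_jt_l\,C(s_j-s_l)^2<0,
\]
a contradiction.
\end{proof}

By Example~\ref{ex:power}, this also proves Theorem~\ref{th:main}.

Geometrically, the relation $\sum t_jP_j=0$ says that the diagonals of the quadrilateral meet. Weighting the squared sides and diagonals by $t_jt_l$ is a familiar device in the rigidity theory of convex polygons; see Connelly~\cite{connelly}.

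\section{Higher dimensions}

This section is not needed for the theorems above. Lemmas~\ref{l:split} and~\ref{l:merge} hold in every dimension, and so they also give a quick proof of a later result of Cherkashin.

\begin{theorem}[Cherkashin~\cite{cherkashin}]
For $C(t)=|t|^p$ with $0<p<1/2$, every branching point of a minimal flow in $\mathbb{R}^d$ has degree at most 3.
\end{theorem}

\begin{proof}
Suppose that a $4$-star exists, and put $f(t)=|t|^{2p}$. Four vectors with zero sum satisfy $\sum|v_j|^2=|v_1+v_2|^2+|v_1+v_3|^2+|v_2+v_3|^2$. So, for any numbering of the star,
\begin{equation}\label{eq:four}
f(m_1)+f(m_2)+f(m_3)+f(m_4)\leq f(m_1+m_2)+f(m_1+m_3)+f(m_2+m_3).
\end{equation}
Up to renumbering and changing all signs, there are two cases.

If $m_1,m_2,m_3>0$, then the left side of~\eqref{eq:four} minus the right side is the integral of $f'''(x+y+z)$ over $[0,m_1]\times[0,m_2]\times[0,m_3]$. This integral is positive because $0<2p<1$.

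Otherwise $m_1,m_2>0>m_3,m_4$, and $m_1$ has the largest absolute value. Then $f(m_1+m_2)<f(m_1)+f(m_2)$, while $|m_1+m_3|<|m_4|$ and $|m_2+m_3|<|m_3|$. In both cases~\eqref{eq:four} fails.
\end{proof}

For $p\geq1/2$ and $d\geq3$, branching points of higher degree do occur~\cite{volz,cherkashin}.

\section{Open questions}

The authors of~\cite{cp} ask which cost functions allow only triple branching in the plane. Lemmas~\ref{l:split} and~\ref{l:merge} use only that $C$ vanishes exactly at $0$. For every such cost, the absence of planar $4$-stars is therefore a sufficient condition, and it involves just four masses at a time. We do not know whether it is also necessary, even for concave costs.

\begin{thebibliography}{9}

\bibitem{bcm}
M.~Bernot, V.~Caselles, and J.-M.~Morel.
\newblock {\em Optimal Transportation Networks: Models and Theory}.
\newblock Lecture Notes in Mathematics 1955, Springer.

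\bibitem{cherkashin}
D.~Cherkashin.
\newblock On branching points in the Gilbert--Steiner problem.
\newblock arXiv:2507.13532, 2025. Accepted in {\em Journal of Convex Analysis}.

\bibitem{cp}
D.~Cherkashin and F.~Petrov.
\newblock Branching points in the planar Gilbert--Steiner problem have degree 3.
\newblock {\em Pure and Applied Functional Analysis}, 2025. arXiv:2309.04202.

\bibitem{connelly}
R.~Connelly.
\newblock Rigidity and energy.
\newblock {\em Inventiones Mathematicae}, 66:11--33, 1982.

\bibitem{gilbert}
E.~N.~Gilbert.
\newblock Minimum cost communication networks.
\newblock {\em Bell System Technical Journal}, 46(9):2209--2227, 1967.

\bibitem{lippmann}
P.~Lippmann, E.~Fita Sanmart\'in, and F.~A.~Hamprecht.
\newblock Theory and approximate solvers for branched optimal transport with multiple sources.
\newblock {\em Advances in Neural Information Processing Systems}, 35:267--279, 2022.

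\bibitem{schoenberg}
I.~J.~Schoenberg.
\newblock Metric spaces and positive definite functions.
\newblock {\em Transactions of the American Mathematical Society}, 44(3):522--536, 1938.

\bibitem{volz}
M.~G.~Volz, M.~Brazil, C.~J.~Ras, K.~J.~Swanepoel, and D.~A.~Thomas.
\newblock The Gilbert arborescence problem.
\newblock {\em Networks}, 61(3):238--247, 2013. arXiv:0909.4270.

\end{thebibliography}

\end{document}
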